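# The $n$-torsion of the Brauer group of a finitely generated field as a relative Brauer group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finitely generated field and $n$ a positive integer. If the Kronecker dimension of $K$ is not two, the $n$-torsion of $Br(K)$ is the relative Brauer group of an algebraic extension $L/K$. The same holds in dimension two under a local-global hypothesis, which is satisfied by rational function fields over global fields. In dimension at least three, $L/K$ can be taken abelian of exponent $n$ if $K$ contains a primitive $n$-th root of unity but no primitive $\ell n$-th root of unity for any prime $\ell\mid n$.

## 1. Introduction

For a field extension $L/K$, let $Br(L/K)$ be the group of classes in $Br(K)$ split by $L$. It is called an *algebraic* (or *abelian*) *relative Brauer group* if $L/K$ is algebraic (or abelian). Aljadeff and Sonn [1] asked whether the $n$-torsion subgroup $Br_n(K)$ is an algebraic relative Brauer group, and showed that it need not be over a two-dimensional local field. After partial results in [1, 11, 15], Kisilevsky and Sonn [12] proved that over a global field $Br_n(K)$ is always an abelian relative Brauer group; see also [6].

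Popescu, Sonn and Wadsworth [16] studied the remaining infinite finitely generated fields. They proved that over such a field $Br_\ell(K)$ is not an abelian relative Brauer group if $\ell\ne\operatorname{char}K$ is prime and $\mu_{\ell^2}\subset K$. They conjectured that no such field has the abelian property for all $n$ (see also [4, §11]). We know of no earlier positive result for these fields with $n>1$ prime to the characteristic.

Write $\dim K$ for the Kronecker dimension: the transcendence degree over the prime field, plus one in characteristic zero. Global fields are those of dimension one. In this paper we answer the question of Aljadeff and Sonn affirmatively for all $n$ and all finitely generated $K$ with $\dim K\ge3$. In dimension two we do so when the group
$$Sh(K)=\{\alpha\in Br(K):\ \alpha\text{ dies under every embedding of }K\text{ in a local field}\}$$
has no $\ell$-torsion for the primes $\ell\mid n$ other than the characteristic. Here $\mathbb R$ counts as a local field. This covers $k(t)$ for every global field $k$ (Theorem 6.1).

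We also show that the obstruction of [16] is the only obstruction to an abelian solution when $n$ is squarefree, $K$ contains a primitive $n$-th root of unity, and either $\dim K\ge3$ or $K=k(t)$ (Theorem 6.2). For example, $Br_2(\mathbb Q(t_1,\dots,t_s))$ is an abelian relative Brauer group for every $s$.

The proof treats one prime at a time. In dimension at least three we split symbols by extensions depending on indeterminates, and then specialize the indeterminates using a splitting lemma. In dimension two we control ramification directly.

**Notation.** In Sections 2–5, $\ell$ is a prime different from the characteristic, $n=\ell^r>1$, and *Brauer groups and character groups are replaced by their $\ell$-primary parts*. We write $\Psi(E/F)$ for the characters of the absolute Galois group of $F$ that vanish over $E$. The classes $(\chi,c)$ of cyclic algebras, with $\chi\in\Psi(E/F)$ and $c\in F^*$, generate a subgroup $Dec(E/F)$ of $Br(E/F)$. We fix compatible roots of unity. If $\mu_m\subset F$, then $\chi_{a,m}$ is the Kummer character of $a$, and $(a,b)_m=(\chi_{a,m},b)$. These symbols give an isomorphism $K_2(F)/m\cong Br_m(F)$ [14].

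We use the standard facts on residues at discrete valuations $w$ of residue characteristic different from $\ell$ [7]. In an extension, residues are multiplied by the ramification index. If $\chi$ is unramified at $w$, the residue of $(\chi,c)$ is $w(c)\bar\chi$. A class without residues on a regular scheme lies in the Brauer group of that scheme, and $Br(\mathbb A^s_F)=Br(F)$. If a class on a smooth variety ramifies only along a smooth divisor $Z$, its residue lies in $H^1(Z,\mathbb Q_\ell/\mathbb Z_\ell)$.

## 2. A splitting lemma

For an abelian group $A$ put $A_{(\ell)}=A\otimes\mathbb Z_{(\ell)}$. Let $k$ be an infinite finitely generated field, $X$ a smooth integral affine threefold over $k$ with $\operatorname{Pic}X=0$, and $f:X\to\mathbb A^N$ an unramified morphism. Let $V$ be the affine space of hyperplanes $z_N=v_0+\sum_{i<N}v_iz_i$. The next lemma is an affine counterpart of Ambrosi's result on hyperplane sections [2].

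**Lemma 2.1.** *There is a hyperplane $H\in V(k)$ such that $Y=f^{-1}(H)$ is a smooth integral surface, the map $\mathcal O(X)^*_{(\ell)}\to\mathcal O(Y)^*_{(\ell)}$ is bijective, and $(\operatorname{Pic}Y)_{(\ell)}=0$.*

*Proof.* The incidence variety $I\subset X\times V$ is isomorphic to $X\times\mathbb A^{N-1}$. Hence $\operatorname{Pic}I=0$, and this persists when we shrink $V$. By Bertini's theorem we may assume that $I\to V$ is smooth. A bar denotes extension of scalars to $\bar k$.

*Step 1.* We use Deligne's argument for the weak Lefschetz theorem. The map $f:\bar X\to\mathbb P^N$ is quasi-finite and affine, so $Rf_*\mathbb F_\ell[3]$ is perverse. Hence $H^i_c(\mathbb P^N-H,Rf_*\mathbb F_\ell)=0$ for $i<3$ [5, §4.1]. By generic base change [9], after shrinking $V$, the formation of $Rf_*\mathbb F_\ell$ commutes with restriction to $H$. Thus $H^i(\bar X,\mathbb F_\ell)\to H^i(\bar Y,\mathbb F_\ell)$ is bijective for $i\le1$ and injective for $i=2$. By dévissage the same holds with coefficients $\mu_{\ell^e}$.

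It follows that $Y$ is connected and has the same field of constants $k'$ as $X$. By the Hochschild–Serre sequence, $H^1(X,\mu_\ell)\cong H^1(Y,\mu_\ell)$. Since $\operatorname{Pic}X=0$, Kummer theory shows that $\operatorname{Pic}Y$ has no $\ell$-torsion and that $\mathcal O(X)^*/\ell\cong\mathcal O(Y)^*/\ell$. Both unit groups are free of finite rank modulo $k'^*$, so the assertion on units follows. It remains to choose $H$ so that $\operatorname{Pic}Y$ is torsion.

*Step 2.* Let $Y^c$ be any smooth projective compactification of $\bar Y$. We claim that the image of $Q=\operatorname{Pic}^0(Y^c)$ in $\operatorname{Pic}\bar Y$ comes from $\operatorname{Pic}\bar X$.

Choose a smooth projective compactification $X^c$ of $\bar X$, by Hironaka's theorem or [8], and put $P=\operatorname{Pic}^0(X^c)$. Blowing up boundary points of $Y^c$ does not change $Q$, so we may assume that $Y^c\to X^c$ is a morphism. By Step 1, the $\ell$-primary torsion of $\operatorname{Pic}\bar X$ maps onto that of $\operatorname{Pic}\bar Y$. The cokernel of $P\to\operatorname{Pic}\bar X$ is finitely generated, and the $\ell$-primary torsion of $Q$ is divisible. So the latter lies in the sum of the image of $P$ and the finitely generated group $\ker(Q\to\operatorname{Pic}\bar Y)$. The abelian variety $\operatorname{coker}(P\to Q)$ therefore has finite $\ell$-primary torsion, and is zero. This proves the claim.

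*Step 3.* Compactify the geometric generic fibre of $I\to V$ and spread out. After shrinking $V$ we obtain a finite flat surjection $B\to V$, with $B$ smooth and geometrically connected over a finite extension of $k$. We also obtain a smooth projective family $\mathcal Y\to B$ containing $I_B=I\times_VB$ as a fibrewise dense open subscheme. Enlarging $B$, we may assume that each component of $\mathcal Y$ has geometrically connected fibres, and that line bundles on $\mathcal Y$ generate the Néron–Severi group of the geometric generic fibre $\mathcal Y_{\bar\eta}$.

Let $\Pi$ be the image of $\pi_1(B)$ acting on $H^2(\mathcal Y_{\bar\eta},\mathbb Q_\ell(1))$. We use the following theorem on smooth projective families over finitely generated fields. It is due to André [3] in characteristic zero and to Ambrosi [2, §1.4] in positive characteristic.

> If the Galois group of a closed point $b\in B$ has open image in $\Pi$, then specialization $NS(\mathcal Y_{\bar\eta})\otimes\mathbb Q\to NS(\mathcal Y_{\bar b})\otimes\mathbb Q$ is bijective.

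The Frattini subgroup of $\Pi$ is open [17, §10.6], so it defines a connected finite cover $B'\to B$. By Hilbert's irreducibility theorem, choose $H\in V(k)$ with only one point of $B'$ above it. Then $B$ has only one point $b$ above $H$, and the Galois group of $b$ maps onto $\Pi$.

Let $\mathcal L\in\operatorname{Pic}Y$. By the theorem and Step 2, there are $h\ge1$, $\mathcal M\in\operatorname{Pic}I_B$, a finite extension $k_1/k(b)$, and $\mathcal N\in\operatorname{Pic}X_{k_1}$ with
$$\mathcal L^h\cong\mathcal M_b\otimes\mathcal N\quad\text{on }Y_{k_1}.$$
Take norms down to $Y$. The norm of $\mathcal N$ is trivial because $\operatorname{Pic}X=0$. The norm of $\mathcal M$ along $I_B\to I$ is trivial because $\operatorname{Pic}I=0$. Its restriction to $Y$ is a positive power of $N_{k(b)/k}(\mathcal M_b)$, because $b$ is the only point above $H$. Hence $\mathcal L$ is torsion. ∎

**Lemma 2.2.** *Let $K$ be finitely generated with $\dim K\ge3$, and let $M/K(t_1,\dots,t_e)$ be finite Galois with group $G$. There is a $G$-invariant valuation of $M$, composed of discrete valuations and trivial on $K$, whose residue field $\bar M$ is Galois over $K$ with group $G$, and which has the following property. Reduction of units extends to a $G$-map $\rho:M^*\to\bar M^*$, and $\rho_{(\ell)}$ has a $G$-equivariant section $s:\bar M^*_{(\ell)}\to M^*_{(\ell)}$.*

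*Proof.* By induction we may assume $e=1$. Choose an infinite subfield $k$ and a smooth affine surface $U\subset\mathbb A^{N-1}_k$ with function field $K$. Spread $M$ out to an étale $G$-cover $X$ of an affine open subset of $U\times\mathbb A^1$. Picard groups of smooth $k$-varieties are finitely generated [10]. So we may shrink this open set until $\operatorname{Pic}(X/G')=0$ for every subgroup $G'\subset G$. Then $H^1(G',\mathcal O(X)^*)=0$ for every $G'$.

The surface $Y$ of Lemma 2.1 is an integral étale $G$-cover of an open part of a graph $t_1=u$, with $u\in K$. Take the valuation along $Y$, and define $\rho$ using the invariant uniformizer $t_1-u$. We have an exact sequence
$$1\longrightarrow\mathcal O(X)^*_{(\ell)}\overset{\rho}{\longrightarrow}\bar M^*_{(\ell)}\longrightarrow(\operatorname{Div}Y)_{(\ell)}\longrightarrow0.$$
Choose a prime divisor $D$ in each $G$-orbit, with stabilizer $G_D$. By the vanishing of $H^1$, it is the divisor of some $g_D\in(\bar M^{G_D})^*_{(\ell)}$. Lift $g_D$ to $\tilde g_D\in(M^{G_D})^*_{(\ell)}$. The conjugates of the $g_D$ form a basis of a complement to $\mathcal O(X)^*_{(\ell)}$. Define $s$ to be the identity on $\mathcal O(X)^*_{(\ell)}$ and to send $\gamma g_D$ to $\gamma\tilde g_D$ for $\gamma\in G$. ∎

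**Note.** We embed $\bar M$ in a fixed separable closure of $K$ so that elements of $M$ algebraic over $K$ reduce to themselves. For $F=M^{G'}$ put $\bar F=\bar M^{G'}$. The maps $\rho$ and $s$ induce maps $\rho_*,s_*$ between $Br(M/F)=H^2(G',M^*_{(\ell)})$ and $Br(\bar M/\bar F)$. They commute with restriction and satisfy
$$\rho_*s_*=\mathrm{id},\qquad\rho_*(\chi,c)=(\chi,\rho c),\qquad s_*(\chi,\zeta)=(\chi,\zeta)$$
for roots of unity $\zeta\in F$ of $\ell$-power order. The last identity holds because $s(\zeta)$ is torsion and reduces to $\zeta$.

Finally, suppose that a class defined over an algebraic extension of $K$ inside $F$ is split by $F$. Then it is split by $\bar F$, since the Brauer group of a discrete valuation ring injects into that of its fraction field.

## 3. $\ell^r$-torsion in dimension at least three

**Theorem 3.1.** *Let $K$ be finitely generated with $\dim K\ge3$. There is a separable algebraic extension $L/K$, whose finite subextensions have $\ell$-power degree, such that $Br(L/K)=Br_n(K)$.*

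We need three lemmas, valid over any field of characteristic different from $\ell$. For a power $q$ of $\ell$ and $a\in F^*$, put $A=F[\xi]/(\xi^q-a)$. Let $N_a(u)$ be the norm form of $A/F$, in $q$ variables $u$.

**Lemma 3.2.** *For $c\in F^*$, the variety $Z:\ N_a(u)=c$ is smooth and geometrically integral. The group $Br(F(Z)/F)$ is the image of the map $\Psi(A/F)\to Br(F)$, $\chi\mapsto(\chi,c)$. If $A$ is a field, then $\operatorname{Pic}Z$ is the kernel of this map and $\mathcal O(Z)^*=F^*$.*

*Proof.* Over the separable closure $F_s$, the variety is $y_1\cdots y_q=c$, which has trivial Picard group. Its unit group $U$ is an extension of $J=\mathbb Z^q/\mathbb Z$ by $F_s^*$. This extension is the pushout of $0\to\mathbb Z\to\mathbb Z^q\to J\to0$ along $1\mapsto c$. Hence $H^1(F,J)=\Psi(A/F)$, with connecting map $\chi\mapsto\pm(\chi,c)$. Hochschild–Serre gives $\operatorname{Pic}Z=H^1(F,U)$ and embeds $H^2(F,U)$ in the Brauer group of $F(Z)$. If $A$ is a field, $J$ has no nonzero invariants. ∎

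Put $d=2$ and $\sigma x=1/x$ if $\ell$ is odd. Put $d=3$ and $\sigma x=1/(1-x)$ if $\ell=2$. Let $x_\nu=\sigma^\nu x$ for $0\le\nu<d$, and let $\tau=\sum x_\nu$. The $x_\nu$ are the roots of
$$P_\tau(\xi)=\xi^2-\tau\xi+1\qquad\text{or}\qquad P_\tau(\xi)=\xi^3-\tau\xi^2+(\tau-3)\xi+1.$$
The cubic is, up to signs, the one studied by Shanks [18]. For $a\ne0,1$ put
$$\varphi_a(x)=\prod_\nu(1-x_\nu/a)=P_\tau(a)/a^d.$$
This is a nonconstant linear polynomial in $\tau$. If $\sigma a\ne a$, its zeros as a function of $x$ are simple and rational. The Steinberg relations $(x_\nu/a,1-x_\nu/a)_m=0$ give
$$(a,\varphi_a(x))_m=\sum_\nu(x_\nu,\,1-x_\nu/a)_m.\tag{$*$}$$

Call a tower $F\subset\Omega\subset E$ of finite Galois extensions of $F$ *admissible* if $[\Omega:F]$ is prime to $\ell$, $E/\Omega$ is an abelian $\ell$-extension, and $Br(E/F)$ restricts into $Dec(E/\Omega)$. By the Note, the specialization of Lemma 2.2 preserves admissibility: apply $s_*$, decompose, and apply $\rho_*$.

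**Lemma 3.3.** *Let $F\subset\Omega\subset E$ be admissible.*

(i) *The tower $F(u)\subset\Omega(u)\subset E(u)$ is admissible for any finite set $u$ of indeterminates.*

(ii) *Let $m\mid q$ be powers of $\ell$, with $\mu_m\subset F$ and $-1\in E^{*m}$. Let $a,b\in F^*$ with $a\ne1$ and $\sigma a\ne a$. Assume that $\xi^q-a$ is irreducible over $E((1-a)^{1/m})$. Let $u$ be $q$ indeterminates, let $x$ satisfy $\varphi_a(x)=bN_a(u)$, and put*
$$\Omega'=\Omega(u,x),\qquad E'=E\bigl(u,x_0^{1/m},\dots,x_{d-1}^{1/m}\bigr).$$
*Then $E'/E$ is regular, $E'$ splits $(a,b)_m$, and $F(u)\subset\Omega'\subset E'$ is admissible.*

*Proof.* We prove (ii) first. Let $C/E$ be the smooth projective curve with function field $E(x_0^{1/m},\dots,x_{d-1}^{1/m})$. It is a line if $d=2$ and the Fermat curve of degree $m$ if $d=3$. So it is geometrically integral and has a rational point. The field $E'$ is the function field of $N_a(u)=\varphi_a/b$ over $E(C)$, hence is regular over $E$. The extension $F(u,x)/F(u)$ is cyclic of degree $d$, so the new tower has the required Galois groups. Since $(a,N_a(u))_m=0$, formula $(*)$ shows that $(a,b)_m$ restricts into $Dec(E'/\Omega')$.

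Consider the ring $R=\Omega[x_0,\dots,x_{d-1},u]\subset\Omega'$, which is finite over $F[u]$. Its spectrum is the hypersurface $\varphi_a(x)=bN_a(u)$ over the open set of the line where all $x_\nu$ are units. It is smooth: if all partial derivatives of $N_a$ vanish at a point, then $\varphi_a=0$ there by Euler's identity, and so $\varphi_a'\ne0$. Thus $R$ is the integral closure of $F[u]$ in $\Omega'$.

We claim that $R$ is factorial. For $\chi\in\Psi(\Omega(a^{1/q})/\Omega)$, the class $(\chi,\varphi_a/b)$ has residue $\chi$ at $x=a$. By Lemma 3.2, the generic fibre over the $x$-line therefore has trivial Picard group. The closed fibres are principal divisors, and they are integral. This follows from Lemma 3.2 where $\varphi_a\ne0$, and from the irreducibility of $N_a$ over $\Omega$ where $\varphi_a=0$. The claim follows.

Let $\beta\in Br(E'/F(u))$. The extension $E'/\Omega'$ is unramified over $R$. So the residue of $\beta_{\Omega'}$ at a prime $(g)$ of $R$ is a character of a decomposition group, and it extends to some $\chi_g\in\Psi(E'/\Omega')$. The finite sum $\sum(\chi_g,g)$ has the same residues on $R$ as $\beta_{\Omega'}$.

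Average this sum over $\operatorname{Gal}(\Omega'/F(u))$, whose order is prime to $\ell$. The average has the same residues, lies in $Dec(E'/\Omega')$, and is the restriction of some $\delta\in Br(F(u))$. Then $\beta_0=\beta-\delta$ has no residues on $F[u]$. Hence $\beta_0\in Br(F)$, and $E'$ splits $\beta_0$.

By Lemma 3.2, $\beta_0=(\chi,\varphi_a/b)$ in $Br(E(C))$ for some $\chi\in\Psi(E(a^{1/q})/E)$. Taking the residue at a point of $C$ above $x=a$ shows that $\chi$ vanishes over $E(a^{1/m},(1-a)^{1/m})$. By the irreducibility hypothesis, this field meets $E(a^{1/q})$ in $E(a^{1/m})$. So $\chi=h\chi_{a,m}$ for some integer $h$.

By $(*)$, the class $\beta_0+h(a,b)_m$ dies in $E(C)$. As $C$ has a rational point, it lies in $Br(E/F)$, and so restricts into $Dec(E/\Omega)$. Therefore $\beta$ restricts into $Dec(E'/\Omega')$.

For (i), remove residues in the same way using $R=\Omega[u]$, and note that $Br(E(u)/E)=0$. ∎

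Put $K_i=K(\mu_{\ell^{i+1}})$ for $i\ge0$.

**Lemma 3.4.** *The image of $Br_n(K)$ in $Br(K_{r-1})$ lies in the subgroup generated by the symbols $(a,b)_{\ell^{r-i}}$ with $a,b\in K_i^*$ and $0\le i<r$.*

*Proof.* For $r=1$ this is the Merkurjev–Suslin theorem. Let $r\ge2$ and $K'=K_{r-1}$. Put $F=K_0$ if $\ell$ is odd and $F=K_1$ if $\ell=2$. Then $\Delta=\operatorname{Gal}(K'/F)$ is cyclic, say with generator $\gamma_0$. Let $\epsilon:\Delta\to(\mathbb Z/n)^*$ be the inverse of the cyclotomic character.

We first show that corestriction $Br_n(K')\to Br_n(F)$ is onto (cf. Merkurjev [13]). There is a lift $c\in\mathbb Z_\ell$ of $\epsilon(\gamma_0)$ such that $c^{|\Delta|}-1$ has valuation exactly $r$. Indeed, any lift works if $\Delta\ne1$, and $c=1+n$ works otherwise. This gives an exact sequence
$$0\longrightarrow\mathbb Z_\ell[\Delta](2)\xrightarrow{\ \gamma_0-c\ }\mathbb Z_\ell[\Delta](2)\longrightarrow\mu_n\longrightarrow0.$$
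In continuous cohomology we obtain an exact sequence
$$H^2(K',\mathbb Z_\ell(2))\to Br_n(F)\to H^3(K',\mathbb Z_\ell(2)),$$
whose first map factors through corestriction. The last group is torsion free, because $H^2(K',\mu_\ell^{\otimes2})$ is generated by symbols and these lift to $H^2(K',\mathbb Z_\ell(2))$. This proves surjectivity.

Let $\alpha\in Br_n(K)$, and write $\alpha_F=\operatorname{cor}y$ with $y\in K_2(K')/n\cong Br_n(K')$. In terms of the natural action on $K_2$,
$$\alpha_{K'}=\sum_{\gamma\in\Delta}\epsilon(\gamma)\,\gamma y=\sum_{i=0}^{r-1}\ell^i\sum_{\gamma\in\Delta}c_i(\gamma)\,\gamma y,$$
where $c_i(\gamma)$ is the $i$-th digit of $\epsilon(\gamma)$ in base $\ell$. This digit depends only on $\gamma|_{K_i}$. So if $K_i\supset F$, the $i$-th inner sum is a combination of conjugates of $N_{K'/K_i}y$, and comes from $K_2(K_i)$.

Only the case $\ell=2$, $i=0$ remains, where the inner sum comes from $y_1=N_{K'/K_1}y$. Modulo $2$, the element $y_1$ corresponds to $(n/2)\alpha_{K_1}$, which comes from $Br_2(K)=K_2(K)/2$. Hence $y_1$ lies in the image of $K_2(K)+2K_2(K_1)$. ∎

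*Proof of Theorem 3.1.* A *system* over $K$ consists of finite solvable Galois extensions $\Omega_j\subset E_j$ of $K$, for $0\le j<r$, such that, with $E_{-1}=K_0$:

(1) $K_j\subset\Omega_j\subset E_j$ is admissible, and $K_{j+1}\subset E_j$;

(2) for every $\chi\in\Psi(E_j/\Omega_j)$, the character $\ell\chi$ vanishes over $\Omega_jE_{j-1}$.

The fields $\Omega_j=K_j$, $E_j=K_{j+1}$ form a system.

In any system, let $\beta\in Br(E_j/K)$. By (1) and (2), $\ell\beta$ is split by $\Omega_jE_{j-1}$. This field has degree prime to $\ell$ over $E_{j-1}$, so $E_{j-1}$ splits $\ell\beta$. Descending to $E_{-1}=K_0$, whose degree over $K$ is prime to $\ell$, we obtain

(3) $Br(E_{r-1}/K)\subset Br_n(K)$.

Given a system, an index $i<r$ and $a,b\in K_i^*$, we now enlarge the system so that $E_{r-1}$ splits $(a,b)_q$, where $q=\ell^{r-i}$.

Choose a discrete valuation $w$ of $K_i$, unramified in all $E_jK_i$, with $w(a)=w(\ell)=0$. Let $\pi$ be a uniformizer. Since $a=(a\pi)/\pi$, it suffices to split $(a',b)_q$ for $a'=a\pi$ and $a'=\pi$. As $w(a')=1$, we have $a'\ne1$ and $\sigma a'\ne a'$. By Eisenstein's criterion, $a'$ and its conjugates satisfy the irreducibility hypothesis of Lemma 3.3 over $E_j$ for $j\ge i$. That hypothesis persists under regular extensions of $E_j$.

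For each of the two values of $a'$, introduce a vector $u$ with $q$ entries. Each entry is a linear combination of a basis of $K_i/K$ whose coefficients are new indeterminates. Let $t$ denote all these indeterminates. The entries of the vectors $\gamma u$, for $\gamma\in\operatorname{Gal}(K_i/K)$, are algebraically independent generators of $K_i(t)$ over $K_i$.

For $j\ge i$, apply Lemma 3.3(ii) to the $j$-th tower, with $m=\ell^{j+1-i}$, successively for all the equations
$$\varphi_{\gamma a'}(x)=\gamma b\cdot N_{\gamma a'}(\gamma u).$$
For $j<i$, apply Lemma 3.3(i). We obtain fields $\Omega_j'\subset E_j'$ which are solvable Galois over $K(t)$, because all conjugate equations were used. They satisfy (1).

They also satisfy (2). The group $\Psi(E'_j/\Omega'_j)$ is generated by the old characters and the characters $\chi_{x_\nu,m}$. The character $\ell\chi_{x_\nu,m}$ is zero if $j=i$, and vanishes over $\Omega'_jE'_{j-1}$ if $j>i$.

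Apply Lemma 2.2 to the composite of the $E_j'$. The residue fields form a system over $K$. It contains the given system, and its last field splits $(a,b)_q$.

Run through the countably many triples $(i,a,b)$, and let $\tilde L$ be the union of the resulting fields $E_{r-1}$. By (3) and Lemma 3.4, $Br(\tilde L/K)=Br_n(K)$. The prosolvable group $\operatorname{Gal}(\tilde L/K)$ has a Hall subgroup of order prime to $\ell$ and index a possibly infinite power of $\ell$. Its fixed field $L$ splits the same $\ell$-primary classes as $\tilde L$. ∎

## 4. The abelian case

**Theorem 4.1.** *Let $K$ be finitely generated with $\dim K\ge3$, $\mu_n\subset K$ and $\mu_{\ell n}\not\subset K$. There is an abelian extension $L/K$ of exponent $n$ with $Br(L/K)=Br_n(K)$.*

Let $\zeta$ be a primitive $n$-th root of unity, and let $F$ be a purely transcendental extension of $K$. Then $\zeta$ has order $n$ in $F^*/F^{*n}$. Call a finite abelian extension $E/F$ of exponent dividing $n$ *good for* $\alpha\in Br(F)$ if

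(4) $Br(E/F)=Dec(E/F)$, and

(5) $(\chi,\zeta)\notin\langle\alpha\rangle$ for every nonzero $\chi\in\Psi(E/F)$.

**Lemma 4.2.** *Suppose that $\alpha=(a,b)_n$ has order $n$ and that $E/F$ is good for $\alpha$. With $q=n$, put $x=a(1-bN_a(u))$ and $E'=E(u,x^{1/n})$. Then $E'$ splits $\alpha$, and $E'/F(u)$ is good for every class for which $E/F$ is good.*

*Proof.* By the Steinberg relation, $\alpha=(a,1-x/a)_n=(x,1-x/a)_n$. So $\alpha\in Dec(E'/F(u))$.

Let $Z$ be the divisor $x=0$ in $\mathbb A^n$. Since $\alpha$ has order $n$, the algebra $A$ is a field. Lemma 3.2 then gives
$$Br(F(Z)/F)=\langle\alpha\rangle,\qquad H^1(Z,\mu_n)=F^*/F^{*n}.$$

Let $\beta\in Br(E'/F(u))$. Subtracting elements of $Dec(E'/F(u))$ as in Lemma 3.3, we may assume that $\beta$ ramifies on $\mathbb A^n$ only along $Z$. Let $\psi\in H^1(Z,\mathbb Q_\ell/\mathbb Z_\ell)$ be its residue. Above $Z$, the field $E'$ has ramification index $n$ and residue field $E(Z)$. Hence $n\psi=\chi_{F(Z)}$ for some $\chi\in\Psi(E/F)$.

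Now $(\chi,\zeta)_{F(Z)}=(\psi,\zeta^n)=0$, so $\chi=0$ by (5). Thus $n\psi=0$, and $\psi=\chi_{c,n}$ with $c\in F^*$. Subtracting $(c,x)_n=-(x,c)_n$, we may assume $\beta\in Br(F)$.

The field $E'$ is the function field of $N_a(u)=(1-x/a)/b$ over the rational function field $E(x^{1/n})$. By Lemma 3.2, $Br(E'/E)=\langle\alpha_E\rangle$. So $\beta\in Br(E/F)+\langle\alpha\rangle$, which proves (4) for $E'$.

Finally, let $\chi\in\Psi(E/F)$ and $n\nmid h$. The class $(\chi+h\chi_{x,n},\zeta)$ has residue $\pm h\chi_{\zeta,n}$ along $Z$. This is nonzero, because $Z$ is geometrically integral. So the class does not come from $Br(F)$, and (5) is preserved. ∎

*Proof of Theorem 4.1.* Let $E/K$ be good for $0$, for instance $E=K$, and let $a,b\in K^*$. Choose a discrete valuation $w$ of $K$ with infinite finitely generated residue field, unramified in $E$, at which $a,b,\ell$ are units. Let $\pi$ be a uniformizer. Choose a unit $c$ such that $\bar c$ and $\bar b\bar c$ both have order $n$ modulo $n$-th powers. For this it suffices that $\bar c$ have a simple zero at a place where $\bar b$ is a unit. Then
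$$(a,b)_n=(a\pi,bc)_n-(\pi,bc)_n-(a\pi,c)_n+(\pi,c)_n.$$

Each symbol on the right has a residue of order $n$ at $w$, while the classes $(\chi,\zeta)$ are unramified there. So $E/K$ is good for all four symbols. Apply Lemma 4.2 four times, and then Lemma 2.2. By the Note, we obtain an extension of $K$ which contains $E$, splits $(a,b)_n$, and is good for $0$.

Run through all pairs $(a,b)$, and let $L$ be the union of these extensions. It splits $Br_n(K)$ by the Merkurjev–Suslin theorem, and splits nothing more by (4). ∎

## 5. The case of dimension two

**Theorem 5.1.** *Let $K$ be finitely generated with $\dim K=2$. There is a separable algebraic extension $L/K$, whose finite subextensions have $\ell$-power degree, such that*
$$Br_n(K)\subset Br(L/K)\qquad\text{and}\qquad n\cdot Br(L/K)\subset Sh(K).$$

*Proof.* Fix a regular finitely generated $\mathbb Z[1/\ell]$-algebra $R$ with fraction field $K$. The group $H^2(R,\mu_\ell)$ is finite, by [9] and the corresponding fact for rings of $S$-integers and finite fields. So $Br(R)$ has finite $\ell$-torsion and satisfies the descending chain condition.

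Hence there is a finite set $T$ of absolute values of $K$, whose completions $K_v$ are nonarchimedean local fields, with the following property. A class of $Br(R)$ that dies in $K_v$ for all $v\in T$ dies in every nonarchimedean local field containing $K$. Since $Br(\mathcal O_v)=0$, we may assume that every $v\in T$ is unbounded on $R$.

**Lemma 5.2.** *For $E/K$ finite separable, the integral closure $R_E$ of $R$ in $E$ is dense in $\mathcal E=\prod_{w\mid T}E_w$.*

*Proof.* We may assume $T\ne\emptyset$. There is $z\in R$ with $|z|_v>1$ for all $v\in T$. To see this inductively, suppose $|z|_v\le1<|z'|_v$ at the next $v$, and replace $z$ by $z^h+z'$ with $h$ large. Let $\mathcal R$ be the closure of $R_E$ in $\mathcal E$.

In characteristic zero, the closure of $\mathbb Z$ contains idempotents separating the residue characteristics. So we may assume that there is only one, say $p$. Put $\varpi=p$ and $O=\mathbb Z_p$.

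In characteristic $p$, the space $\mathcal E$ has finite dimension $D$ over $\mathbb F_p((1/z))$. Since $K$ has transcendence degree two, there are $D+1$ elements of $R_E$ linearly independent over $\mathbb F_p[z]$. Their $p^{h(D+1)}$ combinations with coefficients of degree less than $h$ lie in at most a constant times $p^{hD}$ cosets of $\prod\mathfrak m_w$. So some nonzero $\varpi\in R_E$ has $|\varpi|_w<1$ for all $w$. Put $O=\mathbb F_p[[\varpi]]$.

In both cases $O\subset\mathcal R$, and $\mathcal E$ is finite dimensional over the field $O[1/\varpi]$. Since $1/z$ is topologically nilpotent, the non-leading coefficients of its characteristic polynomial lie in $\varpi O$. Hence $1\in\varpi O[z]$, and $\mathcal R$ is a finite dimensional algebra over $O[1/\varpi]$. Nonzero elements of $R_E$ are not zero divisors in $\mathcal R$, so they are units. Thus $E\subset\mathcal R$, and weak approximation finishes the proof. ∎

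For $v\in T$ put $\Lambda_{v,0}=K_v(\mu_\ell)$. Obtain $\Lambda_{v,i+1}$ from $\Lambda_{v,i}$ by adjoining an $\ell$-th root of a generator of its $\ell$-power roots of unity. Each step has degree $\ell$. We construct prosolvable Galois extensions $K(\mu_\ell)=M_0\subset\dots\subset M_r$ of $K$ such that $M_{i+1}$ splits $Br_\ell(M_i)$, and

(6) the Sylow $\ell$-subgroups of $\operatorname{Gal}(M_i/K)$ have exponent dividing $\ell^i$;

(7) the inertia groups at the height one primes of $R$ have order prime to $\ell$;

(8) $M_iK_v\subset\Lambda_{v,i}$ for $v\in T$.

Suppose that $M_i$ is given. Let $E/K$ be finite Galois with $M_0\subset E\subset M_i$. For $w\mid T$, let $\varepsilon_w$ generate the $\ell$-power roots of unity of $E_w$. Call $a\in E^*-\{1\}$ *suitable* if, at each $w\mid T$, either $a\in E_w^{*\ell}$ or $(a,\varepsilon_w)_\ell\ne0$. By weak approximation, suitable elements generate $E^*$.

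Let $a$ be suitable and $b\in E^*$. Take $q=\ell$ and $A=E[\xi]/(\xi^\ell-a)$. The equation $\varphi_a(x)=bN_a(u)$ reads
$$\tau=\tau_a+cN_a(u),\qquad\text{where }\tau_a=\sum_\nu\sigma^\nu a\text{ and }c\in E^*.$$
Let $u\in A$ be such that $N_a(u)\ne0$ and $P_\tau$ is separable. The roots $x_\nu$ of $P_\tau$ generate a cyclic extension of $E$ of degree dividing $d$. By $(*)$, the field $E'=E(x_0^{1/\ell},\dots,x_{d-1}^{1/\ell})$ splits $(a,b)_\ell$.

We now choose $u$. If $|\tau|_w>1$, then $P_\tau$ splits over $E_w$. Its roots are $\tau,1/\tau$ if $d=2$, and $\tau,-1/\tau,1$ if $d=3$, up to factors congruent to $1$ modulo $1/\tau$.

First let $w$ be a height one prime of $R_E$. The inertia of $E'/E$ at $w$ has order prime to $\ell$ provided that $w(\tau)\ge0$ or $\ell\mid w(\tau)$. Outside a finite set $S$ of primes, this holds whenever $u$ is integral. For $w\in S$ it can be ensured by prescribing the valuations of $u$ above $w$, as follows.

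- If $\ell\nmid w(a)$ or $a\in E_w^{*\ell}$, the norm takes values of every valuation. Make $w(cN_a(u))$ a very negative multiple of $\ell$.
- Otherwise $\ell\mid w(a)$ and $a\not\equiv1$ at $w$. Then $w(\tau_a)\ge0$ or $w(\tau_a)=-|w(a)|$. Take $u$ very small.

By the approximation theorem for Krull rings, some $u_*\in A$ has these valuations above $S$ and is integral elsewhere. Identify $A$ with $E^\ell$. The conditions then hold on the whole coset $u_*+gR_E^{\,\ell}$, for some nonzero $g\in R_E$.

Next let $w\mid T$. Since $a$ is suitable, $\varepsilon_w$ and the norms from $A\otimes E_w$ generate $E_w^*$. So there is a nonempty open set of $u\in A\otimes E_w$ for which $|\tau|_w$ is very large and $\tau\in\langle\varepsilon_w\rangle E_w^{*\ell}$. For such $u$,
$$E'E_w\subset E_w(\varepsilon_w^{1/\ell})\subset\Lambda_{v,i+1}.$$
By Lemma 5.2, a Zariski dense set of $u$ in our coset meets all these conditions. Choose one with $N_a(u)\ne0$ and $P_\tau$ separable.

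Let $M_{i+1}$ be the composite of $M_i$, the fields $E'$ for all $(E,a,b)$, and their conjugates over $K$. It splits $Br_\ell(M_i)$ and satisfies (7) and (8). It arises from $M_i$ by an abelian extension of exponent dividing $d$, followed by one of exponent dividing $\ell$. So it is prosolvable over $K$ and satisfies (6).

The field $M_r$ splits $Br_n(K)$. Conversely, let $\beta\in Br(M_r/K)$. By (7), its residues on $R$ are characters of decomposition groups, and by (6) they are killed by $n$. So $n\beta\in Br(R)$. By (8), $n\beta$ dies in $K_v$ for $v\in T$. It also dies in $\mathbb R$ under any real embedding. Hence $n\beta\in Sh(K)$. Take for $L$ the fixed field of a Hall subgroup, as in Theorem 3.1. ∎

**Lemma 5.3.** *If $k$ is a global field, then $Sh(k(t))$ has no $\ell$-torsion.*

*Proof.* Let $\gamma\ne0$ be an $\ell$-primary class. If it has no residues on $\mathbb A^1_k$, it is constant. It is then nonzero over some $k_v$, and $k(t)$ embeds in $k_v$ over $k$.

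Otherwise, extend $k$ to the residue field of a point where $\gamma$ ramifies. Then $\gamma=(\chi,t-t_0)+\gamma_0$, with $t_0\in k$, $\chi\ne0$, and $\gamma_0$ unramified at $t_0$. Choose a finite place $v$ with $\chi_v\ne0$. Evaluate at transcendental points of $k_v$ close to $t_0$. The value of $\gamma_0$ is constant there, while that of $(\chi,t-t_0)$ is not. So $\gamma$ is nonzero at one of them. ∎

**Theorem 5.4.** *Let $k$ be a global field with $\mu_\ell\subset k$ and $\mu_{\ell^2}\not\subset k$, and let $K=k(t)$. There is an abelian extension $L/K$ of exponent $\ell$ with $Br(L/K)=Br_\ell(K)$.*

*Proof.* All symbols here have degree $\ell$, and $\zeta$ is a primitive $\ell$-th root of unity. By [12], there is an abelian extension $L_0/k$ of exponent $\ell$ with local degree $\ell$ at every finite place, and at every real place if $\ell=2$. Put $W=k^*\cap L_0^{*\ell}$. Given two such places, some element of $W$ is an $\ell$-th power at neither, since no group is the union of two proper subgroups. Hence the symbols $(a,b)$ with $a\in W$ generate $Br_\ell(k)$. It follows that $Br_\ell(K)$ is generated by symbols $(a,b)$ for which the leading coefficient of $a$ lies in $W$.

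We construct functions $f_1=t,f_2,\dots$ and distinct separable closed points $P_1=0,P_2,\dots$ of $\mathbb A^1_k$ such that, at each stage:

(9) $f_i$ has a simple zero at $P_i$, is a unit at the other $P_j$, and has valuation divisible by $\ell$ at all remaining points of $\mathbb A^1$;

(10) the leading coefficient of $f_i$ lies in $W$;

(11) for each $i$, the classes $(f_j(P_i),\zeta)$, $j\ne i$, are linearly independent in $Br_\ell(k(P_i))$.

These conditions imply that $E=K(f_1^{1/\ell},\dots,f_m^{1/\ell})$ splits only $\ell$-torsion classes. Indeed, let $\beta\in Br(E/K)$. On $\mathbb A^1$ the class $\ell\beta$ can ramify only at the $P_i$. Its residue at $P_i$ is the Kummer character of a product $\theta$ of the $f_j(P_i)$, $j\ne i$. This character is divisible by $\ell$, so $(\theta,\zeta)=0$. By (11), the residue vanishes. Thus $\ell\beta\in Br(k)$.

Over $k((1/t))$ we can therefore write $\beta=\beta_0+(\psi,t)$, with $\beta_0\in Br(k)$, $\ell\psi=0$ and $\ell\beta_0=\ell\beta$. By (10), $E\subset L_0((t^{-1/\ell}))$. So $L_0$ splits $\beta_0$, and $\ell\beta=0$.

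It remains to choose $f=f_{m+1}$ so that $E(f^{1/\ell})$ splits a given generator $(a,b)$. Multiplying $a$ and $b$ by powers of the $f_i$, we may assume that they are units at all $P_i$. Put
$$f=a(1-bN_a(u)),\qquad u\in K^\ell.$$
As in Lemma 4.2, $K(f^{1/\ell})$ splits $(a,b)$.

Let $S$ be the set of zeros and poles of $a$ and $b$ in $\mathbb A^1$. Choose a rational point $Q\in\mathbb A^1$ outside $S$ and the $P_i$, and put $C=\mathbb A^1-(S\cup\{Q\})$. We require $u$ to be very small at $\infty$ and at those $w\in S$ with $\ell\mid w(a)$. At the other $w\in S$ we require $w(abN_a(u))$ to be a very negative multiple of $\ell$. By strong approximation, some $u_*$ regular on $C$ meets these requirements.

Let $\mathcal A$ be the affine space over $k$ of vectors $u_*+u'$, where $u'$ is regular outside $Q$, vanishes to a fixed high order on $S\cup\{\infty\}$, and has a pole of order at most $D$ at $Q$. Take $D$ large. For general $u\in\mathcal A$, the function $f$ satisfies (10), and its valuations on $S$ and at $Q$ are divisible by $\ell$.

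Note that $\zeta$ is not an $\ell$-th power in $k(P_i)$. For $i=1$ this is the hypothesis, and for $i>1$ it follows from (11). By Chebotarev's theorem, choose distinct finite places $v_i\nmid\ell$ such that $P_i$ has a root $t_i\in k_{v_i}$ and $\zeta\notin k_{v_i}^{*\ell}$. We may assume that $a$, $b$ and the $f_j$, $j\ne i$, have unit values at $t_i$. Over $k_{v_i}$, we have $(c,\zeta)\ne0$ exactly when $\ell\nmid v_i(c)$.

Choose $t_i'\in C(k_{v_i})$ close to $t_i$ such that $v_i(f_i(t_i'))$ is finite and prime to $\ell$. Impose on $u\in\mathcal A(k_{v_i})$ the open conditions

(12) $v_i(f(t_i))=1$, and $f$ has a simple zero in $k_{v_i}$ very close to $t_i'$.

These can be met. At $t_i$ and $t_i'$ the form $N_a$ is the norm of an unramified algebra, so it represents every unit. For large $D$ we can prescribe $u(t_i)$, $u(t_i')$ and the derivative of $u$ at $t_i'$.

The zero scheme of $f$ in $C\times\mathcal A$ is an affine bundle over the hypersurface $bN_a(u)=1$ in $C\times\mathbb A^\ell$. So it is integral, by Lemma 3.2. Its equation has positive degree in $t$ and is separable in $t$, by (12). Hilbert's irreducibility theorem with weak approximation now gives a general $u\in\mathcal A(k)$ satisfying (12) for all $i$, for which the zero divisor of $f$ on $C$ is a single separable point $P_{m+1}$. Then (9) holds.

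For $i\le m$, the embedding $k(P_i)\subset k_{v_i}$ kills the old classes in (11) but not $(f(P_i),\zeta)$. The zero near $t_i'$ embeds $k(P_{m+1})$ in $k_{v_i}$, and this embedding kills $(f_j(P_{m+1}),\zeta)$ exactly when $j\ne i$. So (11) holds too. Run through all generators, and put $L=K(f_1^{1/\ell},f_2^{1/\ell},\dots)$. ∎

## 6. The $n$-torsion subgroup for arbitrary $n$

We return to full Brauer groups and an arbitrary positive integer $n$.

**Theorem 6.1.** *Let $K$ be a finitely generated field. If $\dim K=2$, assume that $Sh(K)$ has no $\ell$-torsion for the primes $\ell\mid n$ different from $\operatorname{char}K$; this holds for $K=k(t)$ with $k$ global. Then there is an algebraic extension $L/K$, separable if $\operatorname{char}K\nmid n$, such that*
$$Br(L/K)=Br_n(K).$$

*Proof.* Finite fields have trivial Brauer group, and global fields are covered by [12]. Let $\dim K\ge2$, and let $\ell^r$ exactly divide $n$.

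If $\ell\ne\operatorname{char}K$, let $L_\ell$ be the extension given by Theorem 3.1 or 5.1. If $\ell=\operatorname{char}K$, put $L_\ell=K^{1/\ell^r}$, following Wadsworth's remark in [12]. This field splits exactly $Br_{\ell^r}(K)$, because Frobenius acts on $Br(K)$ as multiplication by $\ell$.

In each case the finite subextensions of $L_\ell$ have $\ell$-power degree. Let $L$ be the composite of the $L_\ell$. Then $L/L_\ell$ has degree prime to $\ell$, so the $\ell$-primary part of $Br(L/K)$ is $Br_{\ell^r}(K)$. Primes not dividing $n$ do not divide the degree of $L/K$, and contribute nothing. The assertion on $k(t)$ is Lemma 5.3. ∎

**Theorem 6.2.** *Let $K$ be a finitely generated field containing a primitive $n$-th root of unity. Assume that $\dim K\ge3$, or that $K=k(t)$ with $k$ global and $n$ squarefree. If $\mu_{\ell n}\not\subset K$ for every prime $\ell\mid n$, there is an abelian extension $L/K$ of exponent $n$ with $Br(L/K)=Br_n(K)$. For squarefree $n$, this condition is also necessary for $Br_n(K)$ to be an abelian relative Brauer group.*

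*Proof.* For existence, take the composite of the extensions given by Theorem 4.1 or 5.4. Conversely, let $n$ be squarefree and let $L/K$ be abelian with $Br(L/K)=Br_n(K)$. For $\ell\mid n$, the maximal $\ell$-subextension of $L$ has relative Brauer group $Br_\ell(K)$. So $\mu_{\ell^2}\not\subset K$, by the theorem of [16] quoted in the introduction. ∎

In particular, for these fields in characteristic different from two, $Br_2(K)$ is an abelian relative Brauer group if and only if $-1$ is not a square in $K$.

**Remark.** Theorem 6.1 falls short of all finitely generated fields only when $\dim K=2$ and $Sh(K)$ has $\ell$-torsion for some $\ell\mid n$ other than the characteristic. There we prove only Theorem 5.1. The conjecture of [16], which concerns all $n$ simultaneously, is not decided here. Theorem 6.2 shows that its analogue for a single $n$ is false.

## References

1. E. Aljadeff and J. Sonn, *Relative Brauer groups and $m$-torsion*, Proc. Amer. Math. Soc. 130 (2002), 1333–1337.
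2. E. Ambrosi, *Specialization of Néron–Severi groups in positive characteristic*, Ann. Sci. Éc. Norm. Supér. 56 (2023); arXiv:1810.06481.
3. Y. André, *Pour une théorie inconditionnelle des motifs*, Publ. Math. IHÉS 83 (1996).
4. A. Auel, E. Brussel, S. Garibaldi and U. Vishne, *Open problems on central simple algebras*, Transform. Groups 16 (2011).
5. A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
6. W.-C. Chi, H.-M. Liao and K.-S. Tan, *On the $m$-torsion subgroup of the Brauer group of a global field*, arXiv:math/0701052.
7. J.-L. Colliot-Thélène and A. N. Skorobogatov, *The Brauer–Grothendieck Group*, Springer, 2021.
8. V. Cossart and O. Piltant, *Resolution of singularities of threefolds in positive characteristic I, II*, J. Algebra 320 (2008) and 321 (2009).
9. P. Deligne, *Théorèmes de finitude en cohomologie $\ell$-adique*, in SGA 4½, Lecture Notes in Math. 569.
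10. B. Kahn, *Sur le groupe des classes d'un schéma arithmétique*, Bull. Soc. Math. France 134 (2006).
11. H. Kisilevsky and J. Sonn, *On the $n$-torsion subgroup of the Brauer group of a number field*, J. Théor. Nombres Bordeaux 15 (2003), 199–204.
12. H. Kisilevsky and J. Sonn, *Abelian extensions of global fields with constant local degrees*, Math. Res. Lett. 13 (2006); arXiv:math/0412176.
13. A. S. Merkurjev, *On the structure of the Brauer group of fields*, Izv. Akad. Nauk SSSR Ser. Mat. 49 (1985).
14. A. S. Merkurjev and A. A. Suslin, *$K$-cohomology of Severi–Brauer varieties and the norm residue homomorphism*, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).
15. C. D. Popescu, *Torsion subgroups of Brauer groups and extensions of constant local degree for global function fields*, J. Number Theory 115 (2005), 27–44.
16. C. D. Popescu, J. Sonn and A. R. Wadsworth, *$n$-torsion of Brauer groups as relative Brauer groups of abelian extensions*, J. Number Theory 125 (2007).
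17. J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.
18. D. Shanks, *The simplest cubic fields*, Math. Comp. 28 (1974).
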